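# Inverse spectral problems on arbitrary trees with an arbitrary global delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sturm–Liouville-type operators with global constant delay on compact trees. On branching graphs, inverse problems for them have been solved only for equilateral stars with the delay not less than the edge length. For small delays, uniqueness is known to fail even on an interval. We prove a uniqueness theorem for every tree and every delay. Yurko's system of spectra, together with a single eigenvalue of a generic Robin problem, determines the potential among all square-integrable ones, unless the potential lies in a countable union of analytic hypersurfaces. If the tree branches and the delay is small, the additional eigenvalue is not needed, while the exceptional set cannot be removed. In both cases the recovery is Lipschitz stable.

Key words: functional-differential equation, global delay, metric tree, inverse spectral problem, generic uniqueness, stability

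2010 Mathematics Subject Classification: 34A55 34K29 34B45

## 1. Introduction

Differential operators on metric graphs have a well developed spectral theory [1], which includes inverse problems [2–6]. For a nonlocal operator, one must first decide how the nonlocality behaves at a vertex. Buterin [7] did this for the expression $-y''(x)+q(x)y(x-a)$ by measuring the delay along the path to a fixed root. He defined such operators with *global delay* on all compact trees and solved an inverse problem on the star with three unit edges for $a=1$.

The subsequent papers [8, 9] treat stars with any number of equal edges, again with the delay not less than the edge length. In all these cases the characteristic functions are affine in the potential. For smaller delays they are polynomials whose degree grows as $a\to0$, and we know of no uniqueness theorem on a branching graph. Here we consider all trees and all $a>0$.

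Let $T$ be a compact metric tree without vertices of degree two, with boundary vertices $v_0,\dots,v_n$, $n\ge1$. We call $v_0$ the *root* and $v_1,\dots,v_n$ the *leaves*. Denote the distance on $T$ by $d$, and call $|x|=d(v_0,x)$ the *depth* of $x$. We write $z\le x$, and say that $z$ is *above* $x$, if $z$ lies on the path $[v_0,x]$. Primes denote differentiation with respect to the depth.

Put $T_a=\{x\in T:|x|>a\}$. For $x\in T_a$, let $\tau x$ be the point above $x$ at distance $a$. The potentials belong to the complex space $X=L_2(T_a)$ and are extended to $T$ by zero. The equation of [7, Section 7] reads
$$-y''(x)+q(x)y(\tau x)=\lambda y(x),\qquad x\in T. \tag{1}$$
At each internal vertex, $y$ is continuous, and its derivative on the upper edge equals the sum of its derivatives on the lower edges.

For $J\subset\{0,\dots,n\}$, let $\Lambda_J(q)$ be the spectrum under the boundary conditions
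$$y'(v_j)=0,\quad j\in J,\qquad y(v_j)=0,\quad j\notin J. \tag{2}$$
For $H\in\mathbb C^{n+1}$, let $\Lambda^H(q)$ be the spectrum under the conditions
$$y'(v_j)+H_jy(v_j)=0,\qquad j=0,\dots,n. \tag{3}$$
Eigenvalues are counted with their multiplicities as zeros of the characteristic functions. The tree and the delay are assumed known.

Section 2 discusses earlier work and states the results. In Sections 3 and 4 we study the characteristic functions and their linear parts. Section 5 gives a tangency relation for isospectral potentials. It is applied to arbitrary delays in Section 6 and to small delays in Section 7.

## 2. Inverse problems

For $a=0$, two spectra determine the potential on an interval (Borg [10]). Yurko [4] extended this to trees using the $n+1$ spectra $\Lambda_J$ with $J$ in the family
$$\mathcal J_0=\{\emptyset,\{1\},\dots,\{n\}\}.$$

On an interval $(0,\pi)$ with delay, two spectra always distinguish the zero potential [11], and they determine every potential if $a\ge2\pi/5$ [12, 13]. For each $a<2\pi/5$, however, Djurić and Buterin [14, 15] constructed infinite families of potentials with the same two spectra. For the three-edge star, it was anticipated in [7] that smaller delays may require an additional spectrum and may lead to non-uniqueness.

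We consider the following problems.

**Inverse Problem 1.** Given $\Lambda_J(q)$, $J\in\mathcal J_0$, find $q$.

**Inverse Problem 2.** Given $\Lambda_J(q)$, $J\in\mathcal J_0$, the vector $H$ and one element of $\Lambda^H(q)$, find $q$.

A subset of a separable complex Hilbert space will be called *thin* if it is covered by countably many sets $\{x\in U:f(x)=0\}$, where $U$ is open and connected and $f\not\equiv0$ is holomorphic in $U$. A thin subset of $X$ is meagre and is null for every nondegenerate Gaussian measure. The same holds within the classes of real or of smooth potentials (Remark 1).

**Theorem 1.** *Let $T$ and $a>0$ be arbitrary.*

*(i) There is a thin set $\mathcal E\subset X$ with the following property. If $q\in X\setminus\mathcal E$, $\tilde q\in X$ and $\Lambda_J(q)=\Lambda_J(\tilde q)$ for all $J\subset\{0,\dots,n\}$, then $q=\tilde q$.*

*(ii) For every $H$ outside a thin subset of $\mathbb C^{n+1}$, in particular for almost every real $H$, there is a thin set $\mathcal E_H\subset X$ with the following property. If $q\in X\setminus\mathcal E_H$, $\tilde q\in X$ and*
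$$\Lambda_J(q)=\Lambda_J(\tilde q),\quad J\in\mathcal J_0,\qquad \Lambda^H(q)\cap\Lambda^H(\tilde q)\ne\emptyset,$$
*then $q=\tilde q$.*

The uniqueness is global: $\tilde q$ need be neither generic nor close to $q$. There are no conditions on the size of the potentials or on the edge lengths. Any eigenvalue of the Robin problem may be used, and its index need not be known.

On a branching tree with a small delay, Yurko's data alone suffice.

**Theorem 2.** *Let $n\ge2$. Suppose that the edge $e_1$ incident to the root has length $l_1\ge5a/2$ and that some edge adjacent to $e_1$ has length at least $3a/2$. Then there is a thin set $\mathcal E_0\subset X$ with the following property. If $q\in X\setminus\mathcal E_0$, $\tilde q\in X$ and $\Lambda_J(q)=\Lambda_J(\tilde q)$ for $J\in\mathcal J_0$, then $q=\tilde q$.*

For any tree other than an interval, this covers all sufficiently small delays. For the star of [7], it shows that the two spectra used there, together with the Dirichlet spectrum, determine a generic potential whenever $0<a\le2/5$.

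The set $\mathcal E_0$ is nonempty if $a<2l_1/5$. Indeed, place a family from [14, 15] on $e_1$ and extend it by zero. The characteristic functions with $0\notin J$ then depend on the potential only through the Cauchy data, at the lower end of $e_1$, of the solution with $y(v_0)=0$, $y'(v_0)=1$. These data are the same throughout the family.

Stability is measured in terms of the normalized characteristic functions $F_J(q)$, which are determined by the spectra. They and the space $Y$ are defined in Section 3.

**Theorem 3.** *The sets $\mathcal E_H$ and $\mathcal E_0$ can be chosen so that the following holds. Let $q\notin\mathcal E_H$, $\mu\in\Lambda^H(q)$ and $r>0$. Then there is $C$ such that, for all $\|\tilde q\|\le r$,*
$$\|q-\tilde q\|\le C\Big(\sum_{J\in\mathcal J_0}\|F_J(q)-F_J(\tilde q)\|_Y+\operatorname{dist}(\mu,\Lambda^H(\tilde q))\Big). \tag{4}$$
*Under the hypotheses of Theorem 2, the estimate holds for $q\notin\mathcal E_0$ without the last term.*

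We do not describe the exceptional sets explicitly or characterize the spectra. We also leave open whether a branching tree needs the additional eigenvalue for the delays not covered by Theorem 2.

For $a=0$, one recovers the potential near a leaf and cuts this part off [4, 5]. With a delay, the equation near the leaf involves the solution at distant points, so the data of the smaller tree cannot be computed in this way. We show that, for a generic $q$, the images of the derivative of the data map at $q$ and at any isospectral $\tilde q$ coincide. This common tangent space contains the missing values of the solution.

Several general ideas used below are known. The analytic Fredholm theorem is a standard source of generic *local* uniqueness [16, 17]. Tangency at two preimages of a generic point is a familiar device in algebraic geometry, cf. [18]. Separation of alternatives by generic additional measurements is used, for example, in [19].

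## 3. Global general solution and characteristic functions

Put $\lambda=\rho^2$ and $\eta=\operatorname{Im}\rho$. Let $m$ be the number of edges, $l$ the least edge length, and $\Theta$ the countable additive group generated by $a$ and the edge lengths. Removing from $T_a$ the points $x$ for which $x$ or $\tau x$ is a vertex leaves finitely many open intervals, called *cells*. Integrals without limits are taken over $T_a$.

Let $\mathcal W=\bigoplus_eW_2^1(e)$, with no matching conditions, and $(Vy)(x)=q(x)y(\tau x)$. Let $Rf$ be the solution of $-y''-\lambda y=f$ with zero Cauchy data at the upper end of every edge. Let $\Psi_0:\mathbb C^{2m}\to\mathcal W$ assign to such Cauchy data the solution of $-y''=\lambda y$.

If $y$ vanishes at depths less than $t$, then $RVy$ vanishes at depths less than $t+a$. Hence $RV$ is nilpotent, and the global general solution of (1), in the sense of [7], is
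$$\Psi=(I+RV)^{-1}\Psi_0=\Psi_0-RV\Psi .$$
Let $U_J$ be the column of the $2m$ linear forms in the matching conditions and in (2), taken in a fixed order. The characteristic function is $\Delta_J(\lambda;q)=\det U_J\Psi$. It is entire in $\lambda$ of order at most $1/2$, and it is a polynomial in $q$ of degree bounded independently of $\lambda$. For the conditions (3), the characteristic function is
$$\Delta^H(\lambda;q)=\sum_J\Delta_J(\lambda;q)\prod_{j\notin J}H_j. \tag{5}$$

For $q=0$ and $\eta>0$, let $G_J(z,x)$ be the Green function under (2). Let $\psi_k$ be the solution satisfying the matching conditions and $\psi_k(v_j)=\delta_{jk}$. Then
$$\Delta_J(\lambda;0)=\Delta_\emptyset(\lambda;0)\det[\psi_j'(v_i)]_{i,j\in J}. \tag{6}$$
We use the standard path expansions (see, e.g., [20])
$$G_J(z,x)=\frac i{2\rho}\sum_{\gamma:z\to x}c_\gamma e^{i\rho|\gamma|},\qquad \psi_k(x)=\sum_{\gamma:v_k\to x}c_\gamma e^{i\rho|\gamma|}. \tag{7}$$
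The paths may turn back only at vertices, and $|\gamma|$ is the length. The coefficient $c_\gamma$ is the product of the following factors:

- $2/\deg v$ for passing through an internal vertex $v$, and $2/\deg v-1$ for turning back there;
- $1$ for a reflection at a Neumann vertex, and $-1$ at a Dirichlet vertex. For $\psi_k$, all boundary vertices are Dirichlet ones.

These factors form an orthogonal matrix indexed by the directed edges. So the paths containing $\nu$ complete edges contribute $O(e^{-\nu l\eta})$ to the sums, and
$$|G_J(z,x)|\le C|\rho|^{-1}e^{-\eta d(z,x)},\qquad \eta\ge1/2. \tag{8}$$

Let $\Gamma$ be the line $\eta=1$. By a *Dirichlet series* we mean a series $\sum c_\theta e^{i\rho\theta}$, $\theta\in\Theta$, that has finitely many exponents below any bound and converges uniformly on $\Gamma$ after grouping its terms. Let $z$ and $x$ run over two fixed edges, keeping their order if the edges coincide. By (7), $\rho G_J(z,x)$ is then a linear combination of the four functions
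$$e^{i\rho(\pm|z|\pm|x|)} \tag{9}$$
with Dirichlet series as coefficients.

**Lemma 1.** *For $\eta>0$,*
$$\frac{\Delta_J(\lambda;q)}{\Delta_J(\lambda;0)}=1+\sum_{\nu\ge1}\frac1{\nu!}\int\!\cdots\!\int\det[G_J(\tau x_i,x_j)]_{i,j=1}^\nu\prod_{i=1}^\nu q(x_i)\,dx_i, \tag{10}$$
*and the sum is finite.*

*Proof.* The operator $G_JV$ in $\mathcal W$ is the integral of the rank-one operators $y\mapsto q(x)y(\tau x)G_J(\cdot,x)$. Hence it is of trace class, and the right-hand side of (10) is the expansion of $\det(I+G_JV)$. Likewise $RV$ is of trace class, and $\det(I+RV)=1$ by nilpotency. Since $G_J=R-\Psi_0(U_J\Psi_0)^{-1}U_JR$, we get
$$\det(I+G_JV)=\det\big(I-(U_J\Psi_0)^{-1}U_JRV\Psi\big)=\frac{\det U_J\Psi}{\det U_J\Psi_0}.$$
The sum is finite because $\Delta_J$ is a polynomial in $q$. $\square$

By (5)–(8) and (10), $\Delta^H(\lambda;q)\sim\pm\eta^{n+1}\Delta_\emptyset(\lambda;0)$ as $\rho=i\eta\to i\infty$. Thus $\Delta^H$ is not a polynomial, and $\Lambda^H(q)$ is infinite.

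Let $Y$ be the direct sum of $L_2(\Gamma)$ and the space of uniformly almost periodic functions on $\Gamma$, normed by the sum of the $L_2$-norm and the supremum norm of the components. Multiplication by an almost periodic function is bounded in $Y$. Put
$$F_J(q)=\rho\Big(\frac{\Delta_J(\lambda;q)}{\Delta_J(\lambda;0)}-1\Big)=A_Jq+N_J(q),\qquad A_Jq=\rho\int q(x)G_J(\tau x,x)\,dx .$$

**Lemma 2.** *The spectrum $\Lambda_J(q)$ determines $F_J(q)$. The map $F_J:X\to Y$ is a continuous polynomial, and $N_J$ and $N_J'(q)$ take bounded sets to precompact ones. Moreover, $F_J'(q)g=\int g(\xi)f_J(\xi;q)\,d\xi$ with $f_J$ continuous in $\xi$. Uniformly for $\eta\ge1/2$, $\xi\in T_a$ and bounded $q$,*
$$N_J(q)=O(\rho^{-1}e^{-2a\eta}), \tag{11}$$
$$f_J(\xi;q)=(\rho+A_Jq)\,G_J(\tau\xi,\xi)-\rho\int q(x)G_J(\tau\xi,x)G_J(\tau x,\xi)\,dx+O(\rho^{-2}). \tag{12}$$

*Proof.* We have $d(\tau x_i,x_j)\ge a+|x_j|-|x_i|$. By (8), the determinant of order $\nu$ in (10) is therefore $O(\rho^{-\nu}e^{-\nu a\eta})$. This gives (11) and (12). The bound $O(1/\rho)$ and Montel's theorem give the precompactness in $L_2(\Gamma)$. The operator $A_J$ is bounded by (9) and Plancherel's theorem. Finally, by Hadamard's theorem the zeros determine $\Delta_J$ up to a constant factor. This factor is fixed because the ratio (10) tends to $1$ as $\eta\to\infty$. $\square$

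## 4. The linearized problem

The difference $G_{\{k\}}(\cdot,x)-G_\emptyset(\cdot,x)$ is a multiple of $\psi_k$, and the inward derivative of $G_\emptyset(\cdot,x)$ at $v_k$ equals $\psi_k(x)$. Hence
$$\psi_k(z)\psi_k(x)=\sigma_k\rho\,(G_{\{k\}}-G_\emptyset)(z,x), \tag{13}$$
where $\sigma_k=\pm\psi_k'(v_k)/\rho$ is a Dirichlet series bounded for $\eta\ge1$. Put
$$B_kg=\sigma_k(A_{\{k\}}-A_\emptyset)g=\int g(x)\psi_k(\tau x)\psi_k(x)\,dx .$$
Write the $L_2$-component of $B_kg$ as $\int_0^\infty b_k(t)e^{i\rho t}dt$.

Substitute (7) and consider a pair of paths $\gamma,\gamma'$ from $v_k$ to $x$ and to $\tau x$, where $x$ runs over a cell. If one path arrives upwards and the other downwards, their total length is constant, and the pair contributes only to the almost periodic component. Otherwise the total length is $t=\theta\pm2|x|$ with $\theta\in\Theta$, and the pair contributes $\frac12c_\gamma c_{\gamma'}g(x)$ to $b_k(t)$. Only finitely many pairs contribute in a bounded range of $t$. In all cases
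$$t\ge d(v_k,x)+d(v_k,\tau x)=a+2\operatorname{dist}(v_k,[\tau x,x]). \tag{14}$$

**Lemma 3.** *Fix $k_*\in\{0,\dots,n\}$. The set $T_a$ can be divided into finitely many intervals, with ends at depths in $\frac12\Theta$, on each of which*
$$g(x)=\sum_jc_j\,b_{k_j}(\theta_j\pm2|x|)\quad\text{a.e.} \tag{15}$$
*Here the sum is finite, $k_j\ne k_*$, $\theta_j\in\Theta$, and the constants and signs do not depend on $g\in X$. In particular, the operator with the components $A_\emptyset$ and $A_{\{k\}}$, $k\ne k_*$, has a bounded left inverse.*

*Proof.* Let $x$ be an interior point of an edge $e$ with upper end $w$. Let $v_k$ be a leaf below $e$, and $t=a+2d(v_k,x)$. By (14), a point $x'$ contributes to $b_k(t)$ only if $x'\ge x$.

Suppose $x'\in e$. A path arriving at $x'$ downwards has visited $w$, which would give $t\ge a+2d(v_k,w)$. So both paths arrive upwards. Each of them is either the shortest one, with $c_\gamma>0$, or is longer by at least $2l$. Consequently,
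$$b_k(a+2d(v_k,x))=c\,g(x)+\sum c'g(x'),\qquad c>0, \tag{16}$$
where each $x'$ lies on an edge below $e$, or on $e$ at depth at least $|x|+l$. Repeated substitution terminates and gives (15) on every edge not contained in $[v_0,v_{k_*}]$.

For $x\in[v_0,v_{k_*}]$, where $k_*\ne0$, we use $b_0(t)$ at $t=2|x|-a$. The contributions of points off this path are already of the form (15). Let $x'$ be a contributing point on the path. If both paths arrive downwards, then either both are shortest and $x'=x$, or $|x'|\le|x|-l$. If both arrive upwards, the path to $x'$ has visited the lower end $w'$ of the edge containing $x'$. Then $t\ge2|w'|-a$, so this edge lies above the edge of $x$. Substitution again terminates, which proves (15).

By (15), the map taking $g$ to the $L_2$-components of $B_kg$, $k\ne k_*$, is bounded below. It acts between Hilbert spaces and so has a bounded left inverse. $\square$

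On an interval, the next fact is known, cf. [21].

**Lemma 4.** *Let $e$ be the edge ending at a leaf $v_k$, and let $E$ be its terminal part of length $\min\{|e|,a/2\}$. If $F_J(q)=F_J(\tilde q)$ for $J=\emptyset$ and $J=\{k\}$, then $q=\tilde q$ a.e. on $E$.*

*Proof.* For $g=\tilde q-q$, estimate (11) gives $B_kg=O(\rho^{-1}e^{-2a\eta})$. So the almost periodic component vanishes, and $b_k=0$ on $(0,2a)$ by the Paley–Wiener theorem. It remains to apply (16), moving upwards from $v_k$. $\square$

## 5. Thin sets and the tangency relation

Countable unions of thin sets are thin, and so are their preimages under orthogonal projections. By separability, the sets $U$ in the definition may be taken to be balls or products of balls.

If a subset of $X\times\mathbb C^{n+1}$ is thin, then its section at $H$ is thin in $X$ for all $H$ outside a thin set. Indeed, for each defining function $f$ on a product of balls, choose $q_0$ with $f(q_0,\cdot)\not\equiv0$ and exclude the zeros of $f(q_0,\cdot)$.

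**Remark 1.** Let $X_0$ be a separable real or complex Banach space, continuously embedded in $X$, whose complex span is dense. For example, $X_0$ may consist of the real potentials of class $C^k$ on each edge. Then a thin set meets $X_0$ in a set that is meagre in $X_0$ and null for every nondegenerate Gaussian measure on $X_0$.

To see this, let $f\not\equiv0$ be holomorphic in a ball. Its derivatives along $X_0$ cannot all vanish at a point, so its zero set is nowhere dense in $X_0$. Next, take directions from a countable dense subset of the Cameron–Martin space. The zero set is covered by the countably many sets $\{\partial^\alpha f=0,\ \partial_u\partial^\alpha f\ne0\}$. Each of them meets every line parallel to $u$ in a countable set, and hence is null. The same argument applies to $\mathbb R^{n+1}\subset\mathbb C^{n+1}$.

**Lemma 5.** *Let $\mathcal X,\mathcal Z$ be separable complex Hilbert spaces, $\mathcal Y$ a Banach space, and $K:\mathcal X\times\mathcal Z\to\mathcal Y$ a holomorphic map. Suppose that $L\,\partial_zK-I$ is everywhere compact for some bounded operator $L:\mathcal Y\to\mathcal Z$. Then, for $x_0$ outside a thin set, every zero $(x_0,z_0)$ of $K$ lies on the graph of a holomorphic map $\zeta$, defined near $x_0$, with $K(x,\zeta(x))\equiv0$.*

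*Proof.* By Lindelöf's theorem it suffices to argue locally. At a given zero, project the equation $LK=0$ onto the range of the Fredholm operator $L\partial_zK$ and apply the implicit function theorem. All nearby zeros then have the form $(x,\varphi(x,w))$, where $\varphi$ is holomorphic and $w\in\mathbb C^N$. It is thus enough to prove the assertion for an arbitrary holomorphic map $K(x,w)$ on a product of balls in $\mathcal X\times\mathbb C^N$. We use induction on $N$.

If $K\equiv0$, take $\zeta$ constant. Otherwise, some continuous linear functional applied to $K$ gives a scalar function $f\not\equiv0$. Choose $w_0$ with $f(\cdot,w_0)\not\equiv0$, and exclude the zeros of $f(\cdot,w_0)$. If $N=0$, no zeros of $K$ remain.

If $N>0$ and $(x,w)$ is a remaining zero, then $f(x,\cdot)$ vanishes at $w$ to a finite order. So $(x,w)$ belongs to one of the sets
$$\{\partial_w^\alpha f=0,\ \ \partial_{w_j}\partial_w^\alpha f\ne0\}.$$
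These sets are covered by countably many graphs on which $w_j$ is a holomorphic function of the other variables. Apply the induction hypothesis to the restriction of $K$ to each graph. $\square$

**Lemma 6.** *Let $Q(q)$, $q\in X$, be a holomorphic family of operators in a Hilbert space such that $Q(0)=I$ and $Q(q)-I$ is compact. Then $Q(q)$ is invertible outside a thin set.*

*Proof.* By the analytic Fredholm theorem on complex lines through the origin, $Q(q)$ is invertible on a dense set. Locally, non-invertibility is equivalent to the vanishing of the determinant of a finite-dimensional Schur complement. This determinant is holomorphic and, by density, not identically zero. $\square$

Let $\mathcal J$ be either $\mathcal J_0$ or the family of all subsets of $\{0,\dots,n\}$. Put $F=(F_J)_{J\in\mathcal J}$, and define $f$, $A$, $N$ in the same way. Lemma 3 provides a bounded left inverse $L$ of $A=F'(0)$.

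**Lemma 7.** *For $q$ outside a thin set, $LF'(q)$ is invertible and the set $\{\tilde q:F(\tilde q)=F(q)\}$ is discrete. Let $\tilde q$ belong to this set, and let $S$ be the closed essential support of $\tilde q-q$. Then for every $\xi\in T_a$ there is $g_\xi\in X$, vanishing outside $S$, such that*
$$f(\xi;\tilde q)-f(\xi;q)=F'(q)g_\xi . \tag{17}$$

*Proof.* Let $O$ run over a countable base of open sets in $T_a$, including the empty set. Exclude the thin sets given by Lemma 6 for $LF'(q)$ and by Lemma 5 for the maps
$$(q,p)\mapsto\big(F(p)-F(q),\ (p-q)|_O\big).$$
Suppose that $F(\tilde q)=F(q)$. Taking $O=\emptyset$, we obtain a holomorphic map $\Phi$ near $q$ with $\Phi(q)=\tilde q$ and $F\circ\Phi=F$. Therefore
$$F'(\tilde q)\Phi'(q)=F'(q).$$
The operator $LF'(\tilde q)$ is thus surjective. Its index is zero, so it is invertible, and so is $\Phi'(q)$. In particular, $F$ is injective near $\tilde q$. This proves the discreteness and shows that the germ of $\Phi$ is unique.

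Now take any $O$ disjoint from $S$. By this uniqueness, $\Phi(p)=p$ on $O$ for $p$ near $q$. Hence $\Phi'(q)u-u$ belongs to the space $X_S$ of functions vanishing outside $S$, for all $u\in X$. The same then holds for $\Phi'(q)^{-1}u-u$, and
$$\int u(x)\big(f(x;\tilde q)-f(x;q)\big)dx=F'(q)\big(\Phi'(q)^{-1}u-u\big)\in F'(q)X_S .$$
The subspace $F'(q)X_S$ is closed because $F'(q)$ is bounded below. By (12), $f(x;\tilde q)-f(x;q)=O(1/\rho)$, so this difference is continuous in $x$ with respect to the $L_2(\Gamma)$-norm. Letting $u$ approach the unit mass at $\xi$ gives (17). $\square$

## 6. Solution of the inverse problem for an arbitrary delay

The following lemma contains part (i) of Theorem 1.

**Lemma 8.** *For $q$ outside a thin set, the functions $\Delta_J(\cdot\,;q)$, $J\subset\{0,\dots,n\}$, determine $q$ in $X$ and have no common zero.*

*Proof.* If $T$ is an interval of length $l\le a$, then $X=\{0\}$, and the functions $\rho^{-1}\sin\rho l$ and $\cos\rho l$ have no common zero.

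Otherwise, let $e$ be the edge ending at $v_n$ and $E$ its terminal part of length $\varepsilon=\min\{|e|,a/2\}$. Let $T^*$ be obtained by cutting off $E$ and erasing a vertex of degree two if one appears. Finitely many such steps lead to the preceding case. So we may assume that the lemma holds for $T^*$.

Let $X^*$ be the space of potentials vanishing on $E$, and let $q^*$ be the projection of $q$ onto $X^*$. We exclude those $q$ for which $q^*$ is exceptional for $T^*$. In this proof, $F$ comprises all the $F_J$.

*Step 1. Dependence on $q|_E$.* Let $x_s\in e$ be the point at distance $s$ from $v_n$. For $I\subset\{0,\dots,n-1\}$, put $I^+=I\cup\{n\}$. The global general solution outside $E$ does not depend on $q|_E$, and $\tau x_s\notin E$. Only the row at $v_n$ in $U_J\Psi$ involves $q|_E$, so variation of constants gives
$$\begin{aligned}\Delta_I(\lambda;q)&=\Delta_I(\lambda;q^*)+\int_0^\varepsilon q(x_s)\frac{\sin\rho s}\rho D_I(s,\lambda;q^*)\,ds,\\ \Delta_{I^+}(\lambda;q)&=\Delta_{I^+}(\lambda;q^*)+\int_0^\varepsilon q(x_s)\cos\rho s\,D_I(s,\lambda;q^*)\,ds.\end{aligned} \tag{18}$$
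Here $D_I$ is the determinant in which the form at $v_n$ is replaced by $y(\tau x_s)$. It is needed only when $x_s$ lies in a cell, and it is continuous there.

For a potential in $X^*$, the combinations
$$\Delta_I^s=\cos\rho s\,\Delta_I-\frac{\sin\rho s}\rho\,\Delta_{I^+},\qquad \rho\sin\rho s\,\Delta_I+\cos\rho s\,\Delta_{I^+} \tag{19}$$
are the determinants with the forms $y(x_s)$ and $y'(x_s)$, respectively. For $s\le\varepsilon$, $s<|e|$, they are the characteristic functions of the tree $T^s$ in which $e$ is shortened by $s$. For $s=\varepsilon=|e|$, the second one is, up to sign, the characteristic function of the tree without $e$. Thus all characteristic functions of $q^*$ on $T^*$ are fixed linear combinations of the functions $\Delta_J(\lambda;q^*)$.

*Step 2. An operator annihilating $f(x_s;q)$.* For $0<s<\varepsilon$, put
$$\chi_I=\cos\rho s\,\frac{\Delta_I(\lambda;0)}{\Delta_I^s(\lambda;0)},\qquad (M_su)_I=\chi_Iu_I+(1-\chi_I)u_{I^+}.$$
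Up to the same power of $\rho$, the numerator and denominator are trigonometric polynomials with real frequencies and only real zeros. Such a polynomial is bounded away from zero on $\Gamma$. Hence $\chi_I$ is almost periodic and $M_s$ is a bounded operator.

By (18),
$$f_I(x_s;q)=\frac{\sin\rho s\;D_I}{\Delta_I(\lambda;0)},\qquad f_{I^+}(x_s;q)=\frac{\rho\cos\rho s\;D_I}{\Delta_{I^+}(\lambda;0)}.$$
It follows that, whenever $x_s$ lies in a cell,
$$M_sf(x_s;q)=0\quad\text{for every }q\in X. \tag{20}$$

On $X^*$, the components of $M_sF$ are the maps $F_I$ of the tree $T^s$. Lemma 3 for $T^s$, with $k_*=n$, shows that $M_sF'(0)|_{X^*}$ has a bounded left inverse. By Lemma 6, after excluding another thin set, $M_sF'(q)$ is injective on $X^*$ for all rational $s\in(0,\varepsilon)$.

*Step 3. Uniqueness.* Exclude also the thin set of Lemma 7, and suppose that $F(\tilde q)=F(q)$. By Lemma 4, $\tilde q=q$ on $E$. Hence $g_\xi\in X^*$ in (17).

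Take $\xi=x_s$ in a cell, with $s$ rational, and apply $M_s$ to (17). By (20), $M_sF'(q)g_\xi=0$, and so $g_\xi=0$. Thus $f(x_s;\tilde q)=f(x_s;q)$, that is,
$$D_I(s,\lambda;\tilde q^*)=D_I(s,\lambda;q^*).$$
By continuity, this holds for almost all $s$ with $x_s\in T_a$. The integrals in (18) are therefore the same for $q$ and $\tilde q$, and $\Delta_J(\lambda;q^*)=\Delta_J(\lambda;\tilde q^*)$ for all $J$. Step 1 and the induction hypothesis give $q^*=\tilde q^*$. Hence $q=\tilde q$.

*Step 4. Common zeros.* Exclude the thin set given by Lemma 5 for the map $(q,\mu)\mapsto(\Delta_J(\mu;q))_J$. A common zero $\mu$ then extends to a holomorphic function of the potential whose values are common zeros.

Differentiate these identities with respect to $q|_E$, using (18). At $\lambda=\mu$, both $\rho^{-1}\sin\rho s\,D_I$ and $\cos\rho s\,D_I$ represent multiples of the differential of $\mu$, so they are linearly dependent as functions of $s$. A nontrivial combination of $\rho^{-1}\sin\rho s$ and $\cos\rho s$ has isolated zeros. Hence $D_I(s,\mu;q^*)=0$ a.e.

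By (18), all $\Delta_J(\mu;q^*)$ vanish. In view of Step 1, this contradicts the induction hypothesis. $\square$

**Proof of Theorem 1(ii).** By (5), $P_\lambda(H)=\Delta^H(\lambda;q)$ has degree at most one in each $H_j$, and its coefficient at $H_0\cdots H_n$ is $\Delta_\emptyset$. Suppose that $\Delta_\emptyset\ne0$ and $P_\lambda$ is reducible. Its two factors then depend on disjoint groups of variables. If $H_k$ and $H_0$ belong to different groups, comparison of coefficients gives $\Delta_{\{0\}}\Delta_{\{k\}}=\Delta_\emptyset\Delta_{\{0,k\}}$. So $P_\lambda$ is irreducible whenever
$$\Omega(\lambda;q):=\Delta_\emptyset\prod_{k=1}^n\big(\Delta_{\{0\}}\Delta_{\{k\}}-\Delta_\emptyset\Delta_{\{0,k\}}\big)\ne0 .$$
For $q=0$, the $k$-th bracket equals $\Delta_\emptyset^2\,\psi_0'(v_k)\psi_k'(v_0)$ by (6). At $\lambda=-1$ it is nonzero by the maximum principle. Hence $\Omega(-1;q)\ne0$ outside a thin set, and then the zeros of $\Omega(\cdot\,;q)$ are isolated.

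Now let $F=(F_J)_{J\in\mathcal J_0}$. Apply Lemma 5 with $x=(q,H)$, $z=(p,\mu)$ and
$$K=\big(F(p)-F(q),\ \Delta^H(\mu;q),\ \Delta^H(\mu;p)\big).$$
Fix $H$ such that the section of the resulting thin set is thin in $X$. Let $\mathcal E_H$ be the union of this section, the set $\{\Omega(-1;q)=0\}$ and the thin sets of Lemmas 7 and 8.

Let $q\notin\mathcal E_H$, $F(\tilde q)=F(q)$ and $\mu\in\Lambda^H(q)\cap\Lambda^H(\tilde q)$. Keeping $q$ fixed, we obtain holomorphic solutions $p(H')$, $\mu(H')$ of $K=0$ for $H'$ near $H$, with $p(H)=\tilde q$ and $\mu(H)=\mu$. By the discreteness in Lemma 7, $p(H')\equiv\tilde q$. The function $\mu(H')$ is not constant, since otherwise all $\Delta_J(\mu;q)$ would vanish, contrary to Lemma 8.

Consequently, for every $\lambda$ in some disc, the level set $\{\mu(H')=\lambda\}$ contains a piece of a complex hypersurface. On it, both $P_\lambda$ and the corresponding polynomial $\tilde P_\lambda$ for $\tilde q$ vanish. If $\Omega(\lambda;q)\ne0$, irreducibility implies that $P_\lambda$ divides $\tilde P_\lambda$. Both have total degree $n+1$ and the same nonzero coefficient at $H_0\cdots H_n$, so they coincide.

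By analyticity in $\lambda$, all the functions $\Delta_J$ are the same for $q$ and $\tilde q$. Lemma 8 gives $q=\tilde q$. $\square$

## 7. Small delays on a branching tree. Stability

In this section $F=(F_J)_{J\in\mathcal J_0}$. Let $q$ lie outside the thin set of Lemma 7, and let $F(\tilde q)=F(q)$. Put $h=\tilde q-q$, with support $S$, and
$$W_k(z,x)=\psi_k'(z)\psi_k(x)+\psi_k(z)\psi_k'(x).$$
We first extract from (17) a pointwise linear relation for $h$.

**Lemma 9.** *For almost every $\xi\in T_a$, there is a function $\varkappa$, supported at finitely many points of $S$ lying in cells, such that for $k=1,\dots,n$ and $\eta\ge1$*
$$\sum_x\varkappa(x)W_k(\tau x,x)+h(\tau\xi)W_k(\tau^2\xi,\xi)+\sum_{x:\,\tau x=\xi}h(x)W_k(\tau\xi,x)=0. \tag{21}$$
*The middle term is absent if $|\xi|<2a$.*

*Proof.* We consider only $\xi$ with $4|\xi|\notin\Theta$. Then the cosets $\Theta$, $\Theta+2|\xi|$, $\Theta-2|\xi|$ are disjoint.

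*Step 1. The principal part of (17).* Call a function on $\Gamma$ *negligible* if it is the sum of a function in $L_1\cap L_2$ and a Dirichlet series divided by $\rho$. Its original under the transform $b\mapsto\int b(t)e^{i\rho t}dt$ is a continuous function plus a locally finite step function with jumps in $\Theta$. Functions in $\rho^{-1}L_2(\Gamma)$ are negligible, and multiplication by a Dirichlet series preserves negligibility.

Divide $T_a\times T_a$ into products of cells, and cut these along the lines $x=\tau\xi$ and $\tau x=\xi$. By (9), on each of the resulting polygons the function $\rho^2G_J(\tau\xi,x)G_J(\tau x,\xi)$ is a combination of
$$e^{2i\rho(\alpha|x|+\beta|\xi|)},\qquad \alpha,\beta\in\{0,1,-1\}, \tag{22}$$
with Dirichlet series as coefficients. If $(\alpha,\beta)\ne(0,0)$, the integral of (22) against a square-integrable function on the polygon belongs to $L_2(\Gamma)$. So (12) shows that $F_J'(q)g-A_Jg$ is negligible for every $g\in X$.

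Further, $A_Jh=O(1/\rho)$ by (11). It now follows from (12) and (17) that
$$A_Jg_\xi+\rho\int h(x)G_J(\tau\xi,x)G_J(\tau x,\xi)\,dx$$
is negligible. In the last integral, the terms (22) with $\alpha\ne0$ or $\alpha=\beta=0$ are negligible too. Write the remaining ones as $\rho^{-1}\sum_\pm C_J^\pm(\xi)e^{\pm2i\rho|\xi|}$, and put $c_k^\pm=\sigma_k(C_{\{k\}}^\pm-C_\emptyset^\pm)$. Then
$$B_kg_\xi+\rho^{-1}\sum_\pm c_k^\pm(\xi)e^{\pm2i\rho|\xi|}\quad\text{is negligible.} \tag{23}$$

*Step 2. The derivatives of $c_k^\pm$.* Locally in $\xi$, the functions $C_J^\pm(\xi)$ are finite combinations of fixed Dirichlet series. The coefficients are integrals of $h$ over intervals whose ends are either fixed or are among the points $\tau\xi$ and $x$ with $\tau x=\xi$. They are differentiable when these moving ends are Lebesgue points of $h$, which is so for almost all $\xi$.

On a single edge, the expression for $G_J(z,x)$ valid for $z>x$, minus the one valid for $z<x$, equals $-\rho^{-1}\sin\rho(|z|-|x|)$. So the two kinds of moving ends contribute the value of $h$ at the end, multiplied by the terms with $\alpha=0$, $\beta\ne0$ in
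$$-\rho\sin\rho(|\xi|-a-|x|)\,G_J(\tau x,\xi)\qquad\text{and}\qquad-\rho\sin\rho(|\xi|+a-|x|)\,G_J(\tau\xi,x),$$
respectively.

If $u''=-\lambda u$, the part of $-\rho\sin\rho(c-t)\,u(t)$ that is independent of $t$ equals $u'(c)/2$. The terms with $\alpha=0$ are thus $\frac12\partial_1G_J(\tau^2\xi,\xi)$ and $\frac12\partial_2G_J(\tau\xi,x)|_{\tau x=\xi}$, where $\partial_i$ is the derivative in the $i$-th argument. By (9), keeping only $\beta\ne0$ replaces each $\partial_i$ by $(\partial_1+\partial_2)/2$. Using (13), we obtain
$$4\rho\sum_\pm\frac{dc_k^\pm}{d\xi}\,e^{\pm2i\rho|\xi|}=h(\tau\xi)W_k(\tau^2\xi,\xi)+\sum_{\tau x=\xi}h(x)W_k(\tau\xi,x). \tag{24}$$

*Step 3. Comparison of jumps.* By (23), $B_kg_\xi$ has no almost periodic component, and the corresponding function $b_k$ is piecewise continuous. Denote its jump at $t$ by $[b_k](t)$. The original of $\rho^{-1}e^{i\rho t}$ has the jump $-i$ at $t$. Hence
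$$\sum_{t\notin\Theta}[b_k](t)e^{i\rho t}=i\sum_\pm c_k^\pm(\xi)e^{\pm2i\rho|\xi|} \tag{25}$$
term by term.

By (15) with $k_*=0$, the function $g_\xi$ is piecewise continuous as well. Its jumps at depths outside $\frac12\Theta$ can occur only at finitely many distinct points $x_j(\xi)$ with
$$2|x_j(\xi)|=\theta_j\pm2|\xi|,\qquad\theta_j\in\Theta .$$
Their sizes $\varkappa_j(\xi)$, measured in the direction of increasing depth, are finite linear combinations of the integrals of $h$ from Step 2. None of the points $x_j(\xi)$ is an end of a cell or of an interval from Lemma 3. Therefore the numbers $\theta_j$, the signs and the coefficients of these combinations stay the same under a small change of $\xi$.

By the description of $b_k$ in Section 4, a unit jump of $g$ at a point $x$ of a cell produces jumps of $b_k$ with the generating series $(4i\rho)^{-1}W_k(\tau x,x)$. Write
$$W_k(\tau x_j,x_j)=\sum_\pm w_{jk}^\pm e^{\pm2i\rho|\xi|},$$
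where $w_{jk}^\pm/\rho$ are Dirichlet series, locally independent of $\xi$. Since the cosets $\Theta\pm2|\xi|$ are disjoint, (25) gives the two identities
$$\sum_j\varkappa_j(\xi)w_{jk}^\pm+4\rho\,c_k^\pm(\xi)=0 .$$
Differentiate them in $\xi$, multiply by $e^{\pm2i\rho|\xi|}$ and add. By (24), this yields (21) on $\Gamma$, with $\varkappa(x_j)=\varkappa_j'(\xi)$. The identity extends to $\eta\ge1$ by analyticity.

Finally, suppose $x_j(\xi)\notin S$. As $S$ is closed and all $g_\xi$ vanish outside $S$, the jump $\varkappa_j$ is zero for all nearby $\xi$ under consideration. Hence $\varkappa(x_j)=0$. $\square$

**Proof of Theorem 2.** Let $\mathcal E_0$ be the thin set of Lemma 7. We must show that $h=0$.

Let $\rho=i\eta$, $\eta\to+\infty$, and let $x$ not be a vertex. By (7), $\psi_k(x)\sim c\,e^{-\eta d(v_k,x)}$ with $c>0$, and $\psi_k'(x)\sim\pm\eta\psi_k(x)$, with the plus sign if $x\le v_k$. Also, $d(v_k,x)\ge|v_k|-|x|$, with equality exactly when $x\le v_k$. So, for $z<x$ that are not vertices,
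$$\eta^{-1}e^{2\eta|v_k|}W_k(z,x)=(c+o(1))e^{\eta(|z|+|x|)},\qquad \begin{cases}c>0,&x\le v_k,\\ c=0&\text{otherwise.}\end{cases} \tag{26}$$

Call $|z|+|x|$ the *weight* of $W_k(z,x)$. We use the following consequence of (26).

(∗) In a relation of the form (21), a nonzero term of the first sum cannot have a weight greater than the weights of all the terms outside that sum.

Indeed, otherwise take a deepest point $x$ with $\varkappa(x)\ne0$ and a leaf $v_k$ below it. No other point of the same depth lies above $v_k$, so this term dominates all the others.

Below, $\xi$ is always a point for which (21) holds.

*Step 1. $h=0$ at depths between $l_1-a$ and $l_1-a/2$.* Let $e_2$ be an edge adjacent to $e_1$ of length at least $3a/2$. Take $\xi\in e_2$ with $l_1<|\xi|<l_1+a/2$. Then $\tau\xi\in e_1$, and the only point $x$ with $\tau x=\xi$ lies on $e_2$.

For $z\in e_1$ and $x\in e_2$, the function $W_k(z,x)$ depends only on $|z|+|x|$. Hence $W_k(\tau\xi,x)=W_k(\tau x',x')$, where $x'\in e_2$ has depth $|\xi|+a/2$. Absorbing this term into the first sum, we obtain
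$$\sum_x\varkappa(x)W_k(\tau x,x)+h(\tau\xi)W_k(\tau^2\xi,\xi)=0,\qquad k=1,\dots,n,$$
with a new finitely supported $\varkappa$.

Let $x_0\in e_1$ be the unique point of depth $|\xi|-a/2$. The last term has the same weight as $W_k(\tau x_0,x_0)$. By (∗), $\varkappa$ vanishes at all points deeper than $x_0$.

The lower end of $e_1$ has degree at least three, so there is a leaf $v_k$ that is not below $e_2$. For this leaf, $x_0\le v_k$ but $\xi\not\le v_k$, and (26) gives $\varkappa(x_0)=0$. Now take a leaf below $e_2$. For it, (26) gives $h(\tau\xi)=0$.

*Step 2. Propagation downwards.* Suppose that $\delta\ge2a$ and that $h=0$ at all depths in $(\delta-a/2,\delta)$. Take $\xi$ with $\delta<|\xi|+a<\delta+a/2$. The terms of the last sum in (21) have weight
$$2|\xi|\in(2\delta-2a,\,2\delta-a),$$
and the middle term has a smaller weight.

Since $\varkappa$ is supported in $S$, the weights in the first sum are either at most $2\delta-2a$ or at least $2\delta-a$. The latter are excluded by (∗). Given $x$ with $\tau x=\xi$, choose a leaf below $x$. Then (26) yields $h(x)=0$. Hence $h=0$ at all depths in $(\delta,\delta+a/2)$.

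By Step 1, we may start with $\delta=l_1-a/2\ge2a$. Iterating, we find that $h=0$ at all depths greater than $l_1-a$.

*Step 3. The rest of $e_1$.* Suppose that $S\ne\emptyset$, and let $x^*\in e_1$ be its deepest point. Since $|x^*|\le l_1-a$, we can choose $\xi\in e_1$ with
$$h(\tau\xi)\ne0,\qquad |x^*|-a/2<|\tau\xi|<|x^*| .$$
The last sum in (21) vanishes. The middle term has weight $2|\tau\xi|>2|x^*|-a$, whereas the weights in the first sum do not exceed $2|x^*|-a$. This contradicts (26). Thus $h=0$. $\square$

**Proof of Theorem 3.** Both $\mathcal E_H$ and $\mathcal E_0$ contain the thin set of Lemma 7, so $LF'(q)$ is invertible. By the inverse function theorem, (4) holds in a neighbourhood of $q$, even without the last term.

If (4) failed on the ball of radius $r$, there would be a bounded sequence $q_j$ outside this neighbourhood for which the expression in parentheses in (4) tends to zero. We have
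$$q_j=LF(q_j)-LN(q_j).$$
By Lemma 2, a subsequence converges in $X$ to some $\tilde q\ne q$. By continuity, $F(\tilde q)=F(q)$ and $\Delta^H(\mu;\tilde q)=0$, which contradicts Theorem 1(ii). Under the hypotheses of Theorem 2, the same argument applies without $\mu$. $\square$
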